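\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Hilbert transforms on graph products]{A short proof of the boundedness of Hilbert transforms on graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert transforms, graph products of von Neumann algebras, Cotlar identities, noncommutative $L_p$-spaces}
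\subjclass[2020]{Primary: 46L07, 46L10, 46L52}

\begin{abstract}
Lu and Xia proved that Hilbert transforms on graph products over graphs of bounded degree are bounded on $L_p$ for $1<p<\infty$, provided that the vertex algebras are uniformly finite dimensional and the signs satisfy a compatibility condition. We give a short, self-contained proof that needs neither hypothesis and yields complete boundedness. It rests on an exact Cotlar identity for the projection attached to an independent set of vertices, and on a coloring of the graph. No Haagerup-type inequality is used. The computation behind our identity also gives a short proof of the generalized Cotlar identity of Lu and Xia.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert transform $H$ is bounded on $L_p(\mathbb R)$ for $1<p<\infty$ by a theorem of M.~Riesz \cite{Riesz}. Cotlar \cite{Cotlar} derived this from the identity
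\[
(Hf)^2=f^2+2H(f\cdot Hf),
\]
which converts a bound on $L_p$ into a bound on $L_{2p}$. Plancherel's theorem, interpolation and duality do the rest.

Mei and Ricard \cite{MR} carried this argument over to amalgamated free products of finite von Neumann algebras, and thereby answered a question of Ozawa \cite{Ozawa}. Their transform multiplies a reduced word by a sign determined by its first letter, and their Cotlar identity holds up to an error in the amalgamated subalgebra. The method was later extended to more general maps on the first letters \cite{MRX}, to groups acting on trees \cite{GPX}, and to groups acting on buildings \cite{LXb}.

Graph products \cite{Green,Mlot,CF} lie between free products and tensor products. A reduced word in a graph product can have several first letters, so the natural Hilbert transforms carry one sign for each clique of the graph. Lu and Xia \cite{LX} introduced these transforms and proved their $L_p$-boundedness under certain hypotheses. The purpose of this paper is to give a simpler proof of their theorem.

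\subsection*{Hilbert transforms on graph products}
Let $\Gamma$ be a simplicial graph with vertex set $V\Gamma$, and let $\Link(s)$ be the set of neighbors of a vertex $s$. A set of vertices is a \emph{clique} if its elements are pairwise adjacent, and is \emph{independent} if no two of them are adjacent. The empty set counts as a clique. Let $W$ be the right-angled Coxeter group of $\Gamma$: it is generated by involutions $s\in V\Gamma$, subject to $st=ts$ for adjacent $s,t$. Write $\ell$ for its word length. The letters that can begin a reduced expression of $w\in W$ form a clique, which we denote by $I(w)$.

For each vertex $s$, let $\M_s$ be a von Neumann algebra with a normal faithful tracial state, and let $\M_s^\circ$ be the kernel of that state. Let $(\M_\Gamma,\varphi)$ be the graph product. If $w=s_1\cdots s_n$ is a reduced expression, a product $a_1\cdots a_n$ with $a_i\in\M_{s_i}^\circ$ is a \emph{reduced operator of type $w$}. These operators span a space $\F_w$, with $\F_e=\mathbb C1$, and we put $\F=\bigoplus_w\F_w$. Given a bounded family of real numbers $\eps=(\eps_K)$ indexed by the cliques, define
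\[
H_\eps(x)=\eps_{I(w)}\,x\quad (x\in\F_w),\qquad\qquad H_\eps^\op(x)=H_\eps(x^*)^*.
\]
When $\eps_K=\pm1$, these are the Hilbert transforms of \cite[Definition 3.5]{LX}. As in that paper, we consider graphs for which there is an integer $N\ge0$ with
\begin{equation}\label{Fi}\tag{Fi}
|\Link(s)|\le N\qquad\text{for all }s\in V\Gamma.
\end{equation}

The boundedness theorem of Lu and Xia \cite[Theorem B]{LX} has two more hypotheses. The first is that the algebras $\M_s$ are finite dimensional, with $\sup_s\|\id:L_2(\M_s)\to\M_s\|<\infty$. The second is the compatibility condition of \cite[Subsection 3.2]{LX}, which can be phrased as follows: for every clique $K$ and all vertices $r,t$,
\begin{equation}\label{Comp}\tag{Comp}
K\cup\{r\}\subseteq\Link(t)\ \text{ and }\ K\cup\{r\}\text{ is not a clique}\quad\Longrightarrow\quad\eps_{K\cup\{t\}}=\eps_K .
\end{equation}
Their proof has two parts. Under \eqref{Comp}, they establish a Cotlar identity modulo words of length at most $6N$, by repeatedly factorizing the product of two reduced operators. They then control the short words by a Haagerup-type inequality. This inequality requires finite dimensionality, and is obtained by adapting the rapid decay argument of Caspers and Fima \cite{CF}.

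\subsection*{Our main results}
We do not look for a Cotlar identity for $H_\eps$ itself. For $U\subseteq V\Gamma$, let $L_U$ be the orthogonal projection of $L_2(\M_\Gamma)$ onto the closed span of the spaces $\F_w$ with $I(w)\cap U\neq\emptyset$. Put $R_U(x)=L_U(x^*)^*$ and $L_s=L_{\{s\}}$. Let $\E_s$ be the trace-preserving conditional expectation onto the von Neumann algebra generated by the $\M_t$ with $t\in\Link(s)$. An independent set $A$ meets a clique in at most one vertex, so $L_A=\sum_{s\in A}L_s$. This projection satisfies an exact identity.

\begin{thmA}
Let $\Gamma$ be any simplicial graph and let $A\subseteq V\Gamma$ be independent. For $x,y\in\F$,
\[
L_A(x)L_A(y)^*=L_A\big(xL_A(y)^*\big)+R_A\big(L_A(x)y^*\big)-L_AR_A(xy^*)+D_A(x,y),
\]
where $D_A(x,y)=\sum_{s\in A}\E_s\big(L_s(x)L_s(y)^*\big)$.
\end{thmA}

The proof is an application of the Leibniz rule. Although $L_A$ need not be bounded on $\M_\Gamma$, under \eqref{Fi} the remainder $D_A$ is, and Cotlar's argument then bounds $L_A$ on $L_p$. After coloring the graph, we can write every $H_\eps$ as a polynomial in boundedly many projections $L_A$. This gives our main theorem.

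\begin{thmB}
Let $\Gamma$ satisfy \eqref{Fi}, let the $\M_s$ be arbitrary von Neumann algebras with normal faithful tracial states, and let $1<p<\infty$. There is a constant $C_{p,N}$, depending only on $p$ and $N$, such that for every choice of signs $\eps_K=\pm1$ and every $x\in L_p(\M_\Gamma)$,
\[
\|H_\eps(x)\|_p\le C_{p,N}\|x\|_p\quad\text{and}\quad\|H_\eps^\op(x)\|_p\le C_{p,N}\|x\|_p .
\]
The same constant bounds the completely bounded norms of $H_\eps$ and $H^\op_\eps$.
\end{thmB}

This contains \cite[Theorem B]{LX}. It also applies, for example, to right-angled Artin groups over infinite graphs of bounded degree. Two cases of it were known without the additional hypotheses: finite graphs, with a constant depending on the size of the graph \cite[Theorem 3.8]{LX}, and disjoint unions of cliques, which are covered by \cite[Theorem 1.3]{MRX}. Our proof uses neither these results nor the theorem of Mei and Ricard.

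The generalized Cotlar identity \cite[Theorem A]{LX} plays no part in our proof of Theorem B. It does follow from the same Leibniz expansion, with $2N$ in place of $6N$. Let $P_{>d}$ be the orthogonal projection onto the closed span of the spaces $\F_w$ with $\ell(w)>d$.

\begin{thmC}
Let $\Gamma$ satisfy \eqref{Fi}, and let $\eps,\eps'$ be families of signs satisfying \eqref{Comp}. For $x,y\in\M_\Gamma$,
\[
P_{>2N}\big(H_\eps(x)H^\op_{\eps'}(y)\big)=P_{>2N}\Big(H_\eps\big(xH^\op_{\eps'}(y)\big)+H^\op_{\eps'}\big(H_\eps(x)y\big)-H^\op_{\eps'}H_\eps(xy)\Big).
\]
\end{thmC}

Several of our ingredients have earlier sources. The form of Theorem A and the passage from $p$ to $2p$ come from \cite{Cotlar,MR}. For groups, Theorem A is close to the identity for graphs of groups in \cite[Section 4]{GPX}. Boundedness is deduced there for symbols that are left invariant under a vertex group, and the symbol of $L_A$ generally is not. We replace this invariance by the estimate for $D_A$, which adapts Voiculescu's projection argument for sums of free variables (\cite{Voi}; see also \cite[Section 7]{Junge}). Finally, the coloring step builds on the observation in \cite[Theorem 3.8]{LX} that the projection attached to a single clique is a product of projections $L_s$ and their complements.

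Theorem A is proved in Section \ref{sec:cotlar} and Theorem B in Section \ref{sec:bounded}. Section \ref{sec:appl} contains Theorem C, and recovers the remaining boundedness result of Lu and Xia \cite[Theorem C]{LX}.

\section{Preliminaries}

\subsection*{Right-angled Coxeter groups}
Let $W_U$ be the subgroup of $W$ generated by $U\subseteq V\Gamma$. We use three standard facts \cite[Chapters 3 and 4]{Davis}. Two reduced expressions of an element differ by interchanges of consecutive commuting letters. Reduced expressions of elements of $W_U$ contain only letters from $U$. Lastly,
\begin{equation}\label{eq:coset}
\ell(uw)=\ell(u)+\ell(w)\qquad\text{if }u\in W_U\text{ and }I(w)\cap U=\emptyset .
\end{equation}
By the first fact, if $w=s_1\cdots s_n$ is reduced, then
\begin{equation}\label{eq:init}
I(w)=\{s_i:\ s_1,\dots,s_{i-1}\in\Link(s_i)\}.
\end{equation}
In particular, if $t\in V\Gamma$ and $\ell(wt)>\ell(w)$, then
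\begin{equation}\label{eq:step}
I(wt)=\begin{cases}I(w)\cup\{t\}&\text{if }w\in W_{\Link(t)},\\ I(w)&\text{otherwise.}\end{cases}
\end{equation}

\subsection*{Graph products of von Neumann algebras}
We need only the basic properties of the construction \cite{CF,Mlot}. The algebra $\M_\Gamma$ is generated by the $\M_s$, the algebras at adjacent vertices commute, and $\varphi$ is a normal faithful tracial state extending the given ones. The spaces $\F_w$ are mutually orthogonal in $L_2(\M_\Gamma)$, and $\F$ is a weak* dense $*$-subalgebra. Clearly $\F_w^*=\F_{w^{-1}}$, and $\F_v\F_w\subseteq\F_{vw}$ when $\ell(vw)=\ell(v)+\ell(w)$. Since $\M_t=\mathbb C1+\M_t^\circ$ is an algebra, we have, for all $t\in V\Gamma$ and $w\in W$,
\begin{equation}\label{eq:mult}
\M_t\F_w\subseteq\F_w+\F_{tw}\quad\text{and}\quad\F_w\M_t\subseteq\F_w+\F_{wt}.
\end{equation}
Let $\M_U$ be the von Neumann algebra generated by the $\M_t$ with $t\in U$. It is the weak* closure of $\bigoplus_{u\in W_U}\F_u$. Thus $\E_s$ fixes $\F_w$ if $w\in W_{\Link(s)}$, and annihilates it otherwise.

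We regard $\M_\Gamma$ as acting on $L_2(\M_\Gamma)$ by left multiplication, and write $L_U^\perp=\id-L_U$.

\begin{lem}\label{lem:basic}
Let $U\subseteq V\Gamma$ and $s\in V\Gamma$.
\begin{enumerate}
\item[(i)] $L_U$ commutes with right multiplication by $\M_{V\Gamma\setminus U}$.
\item[(ii)] $\E_s\big(L_s(x)y^*\big)=\E_s\big(L_s(x)L_s(y)^*\big)$ for $x,y\in L_2(\M_\Gamma)$.
\item[(iii)] $L_U^\perp\, b\,L_U^\perp=\varphi(b)L_U^\perp$ for $b\in\M_U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $t\notin U$, then $I(wt)\cap U=I(w)\cap U$ by \eqref{eq:step}. Now use \eqref{eq:mult}.

(ii) If $t\in\Link(s)$, then by \eqref{eq:init} we have $s\in I(tw)$ exactly when $s\in I(w)$. By \eqref{eq:mult}, $L_s$ therefore commutes with every $b\in\M_{\Link(s)}$. Hence $\langle bL_s(x),y\rangle=\langle bL_s(x),L_s(y)\rangle$ for all such $b$, which is the claim.

(iii) By linearity and weak* density, we may take $b\in\F_u$ with $e\ne u\in W_U$. If $I(w)\cap U=\emptyset$, then \eqref{eq:coset} shows that $b\F_w\subseteq\F_{uw}$ and that $I(uw)$ contains the first letter of $u$. So both sides vanish.
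\end{proof}

\subsection*{Noncommutative $L_p$-spaces}
For the spaces $L_p=L_p(\M_\Gamma,\varphi)$ we use H\"older's inequality, duality, the contractivity of conditional expectations, and complex interpolation; see \cite{PX}. The algebra $\F$ is dense in $L_p$ for $p<\infty$. We also use the bilinear interpolation theorem \cite[Theorem 4.4.1]{BL}, in the following form. If a bilinear map has norm at most $\kappa$ both from $L_2\times L_2$ to $L_1$ and from $L_\infty\times L_\infty$ to $L_\infty$, then it has norm at most $\kappa$ from $L_{2p}\times L_{2p}$ to $L_p$ for $1\le p\le\infty$.

\section{Cotlar identities on graph products}\label{sec:cotlar}

Fix bounded real families $\eps,\eps'$, and write $H=H_\eps$ and $H'=H_{\eps'}^\op$. The map $H'$ multiplies $\F_w$ by $\eps'_{I(w^{-1})}$, so it commutes with $H$. For $x,y\in\F$, the failure of Cotlar's identity is measured by
\[
\Delta(x,y)=H(x)H'(y)-H\big(xH'(y)\big)-H'\big(H(x)y\big)+HH'(xy).
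\]
The next lemma lets us treat the letters of $x$ one at a time, so that a product of two reduced operators never has to be reduced.

\begin{lem}\label{lem:leibniz}
Let $w=s_1\cdots s_n$ be reduced, and let $x\in\F_w$ and $y\in\F$. Then $\Delta(x,y)$ is a finite sum of terms
\[
(H-\eps_{I(w)})(x'z),\qquad x'\in\F_v,\quad z\in\F_u,
\]
in each of which, for some $1\le j\le n$,
\[
v\in\{s_1\cdots s_{j-1},\ s_1\cdots s_j\},\qquad u\in W_{\Link(s_j)},\qquad \eps'_{I(u^{-1})\cup\{s_j\}}\neq\eps'_{I(u^{-1})}.
\]
\end{lem}

\begin{proof}
We may assume that $x=a_1\cdots a_n$ is a reduced operator. Since $H(x)=\eps_{I(w)}x$, the Leibniz rule for commutators gives
\[
\Delta(x,y)=(H-\eps_{I(w)})\,[H',x]\,y=\sum_{j=1}^n(H-\eps_{I(w)})\big(a_1\cdots a_{j-1}\,[H',a_j]\,(a_{j+1}\cdots a_ny)\big).
\]
Fix $j$ and put $t=s_j$. The space $\F$ is the direct sum of the subspaces $\F_u+\F_{tu}=\operatorname{span}\M_t\F_u$ with $\ell(tu)>\ell(u)$, and each of them is invariant under $a_j$ and $H'$. By \eqref{eq:step}, $H'$ is a scalar on such a subspace unless $u$ satisfies the two conditions in the statement. So the range of $[H',a_j]$ lies in the span of the sets $\M_t\F_u$ for those $u$. It remains to note that $a_1\cdots a_{j-1}\M_t\subseteq\F_{s_1\cdots s_{j-1}}+\F_{s_1\cdots s_j}$.
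\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\eps_K=\eps'_K=|K\cap A|\in\{0,1\}$, so that $H=L_A$ and $H'=R_A$. We must show that $\Delta(x,y^*)=D_A(x,y)$, and we may assume that $x\in\F_w$, where $w=s_1\cdots s_n$ is reduced.

Consider one of the terms given by Lemma \ref{lem:leibniz}. The condition on $\eps'$ forces $s_j\in A$. Then $\Link(s_j)$ is disjoint from $A$, so by Lemma \ref{lem:basic}(i) the term equals
\[
\big(|I(v)\cap A|-|I(w)\cap A|\big)\,x'z .
\]
No vertex of $A$ is adjacent to $s_j$, so by \eqref{eq:init} the letters of $w$ after the $j$th contribute nothing to $I(w)\cap A$. The coefficient therefore vanishes if $v=s_1\cdots s_j$. By \eqref{eq:step}, it also vanishes if $v=s_1\cdots s_{j-1}$, unless $v\in W_{\Link(s_j)}$. In this last case $s_j\in I(w)\cap A$ and $x'z\in\M_{\Link(s_j)}$.

If $I(w)\cap A=\emptyset$, it follows that $\Delta(x,y^*)=0=D_A(x,y)$. Otherwise $I(w)\cap A=\{s\}$ for some $s$, and we have $L_A(x)=L_s(x)=x$ and $\Delta(x,y^*)\in\M_{\Link(s)}$. Since $\E_sL_A=\E_sR_A=0$, Lemma \ref{lem:basic}(ii) gives
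\[
\Delta(x,y^*)=\E_s\big(\Delta(x,y^*)\big)=\E_s\big(L_s(x)L_A(y)^*\big)=\E_s\big(L_s(x)L_s(y)^*\big)=D_A(x,y).\qedhere
\]
\end{proof}

\section{Boundedness of Hilbert transforms}\label{sec:bounded}

In this section $\Gamma$ satisfies \eqref{Fi}, and $\kappa=8(N+1)^2$.

\subsection{Independent sets}
We first estimate the remainder in Theorem A.

\begin{lem}\label{lem:remainder}
If $A$ is independent and $1\le p\le\infty$, then $\|D_A(x,y)\|_p\le\kappa\|x\|_{2p}\|y\|_{2p}$.
\end{lem}

\begin{proof}
The projections $L_s$, $s\in A$, are mutually orthogonal. So for $x,y\in L_2$ the series defining $D_A(x,y)$ converges in $L_1$, and
\[
\|D_A(x,y)\|_1\le\sum_{s\in A}\|L_s(x)\|_2\|L_s(y)\|_2\le\|x\|_2\|y\|_2 .
\]
By bilinear interpolation applied to $(x,y)\mapsto D_A(x,y^*)$, only the case $p=\infty$ remains. By polarization, it suffices to show that $0\le D_A(x,x)\le2(N+1)^2$ when $\|x\|_\infty\le1$.

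Put $d_s=\E_s(L_s(x)L_s(x)^*)$. Lemma \ref{lem:basic}(ii) gives $\E_s(xx^*)=d_s+\E_s(L_s^\perp(x)L_s^\perp(x)^*)$. Thus
\[
0\le d_s\le1\quad\text{and}\quad\sum_{s\in A}\varphi(d_s)\le\varphi(xx^*)\le1 .
\]
Let $Q_s=L_{\Link(s)}$. Expanding $(Q_s-Q_s^\perp)d_s(Q_s-Q_s^\perp)\ge0$ and using Lemma \ref{lem:basic}(iii), we obtain the following inequality of operators on $L_2$:
\[
d_s\le2\,Q_sd_sQ_s+2\,Q_s^\perp d_sQ_s^\perp\le2\,Q_s+2\,\varphi(d_s).
\]
A clique $I(w)$ has at most $N+1$ vertices, and each of them lies in at most $N$ links. Hence $\sum_sQ_s\le N(N+1)$. Summing over $s\in A$ yields $D_A(x,x)\le2N(N+1)+2\le2(N+1)^2$.
\end{proof}

\begin{prop}\label{prop:independent}
For $1<p<\infty$ there is a constant $c_p$, depending only on $p$ and $N$, such that $\|L_A:L_p\to L_p\|\le c_p$ for every independent set $A$.
\end{prop}

\begin{proof}
We can take $c_2=1$. Suppose that the bound holds for some $p\ge2$. It then holds for $R_A$ as well. For $x\in\F$, Theorem A, Lemma \ref{lem:remainder} and H\"older's inequality give
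\[
\|L_A(x)\|_{2p}^2=\|L_A(x)L_A(x)^*\|_p\le2c_p\|x\|_{2p}\|L_A(x)\|_{2p}+(c_p^2+\kappa)\|x\|_{2p}^2 .
\]
All these norms are finite, because $L_A(x)\in\F$. So we can take $c_{2p}=c_p+(2c_p^2+\kappa)^{1/2}$. This settles the exponents $p=2^k$. The others follow by interpolation and duality, since $L_A$ is self-adjoint on $L_2$.
\end{proof}

\subsection{Coloring the graph}

\begin{proof}[Proof of Theorem B]
Each vertex has at most $N^2$ other vertices within distance $2$. We can therefore color $V\Gamma$ greedily with the colors $1,\dots,m$, where $m=N^2+1$, so that distinct vertices within distance $2$ receive different colors. The color classes $A_1,\dots,A_m$ are independent. For $J\subseteq\{1,\dots,m\}$, put
\[
\Theta_J=\prod_{i\in J}L_{A_i}\prod_{i\notin J}L_{A_i}^\perp .
\]
This projection fixes $\F_w$ if the set of colors of $I(w)$ is exactly $J$, and annihilates $\F_w$ otherwise.

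Let $J\ne\emptyset$. For a clique $K$ with color set $J$, let $s_K$ be its vertex of color $\min J$. The neighbors of $s_K$ have distinct colors, so $s_K$ and $J$ determine $K$. Define
\[
B_J=\{s_K:\ K\text{ has color set }J\text{ and }\eps_K=1\}\subseteq A_{\min J}.
\]
This set is independent, and a clique $K$ with color set $J$ meets it if and only if $\eps_K=1$. Consequently
\[
H_\eps=\eps_\emptyset\,\Theta_\emptyset+\sum_{J\neq\emptyset}(2L_{B_J}-\id)\,\Theta_J .
\]
By Proposition \ref{prop:independent}, the norm of $H_\eps$ on $L_p$ is at most $C_{p,N}=2^m(1+2c_p)(1+c_p)^m$. Taking adjoints gives the same bound for $H_\eps^\op$.

For complete boundedness, read this section in $\mathbb M_n\otimes\M_\Gamma$, with each map $T$ replaced by $\id\otimes T$. Theorem A and Lemma \ref{lem:basic} apply entry by entry. In Lemma \ref{lem:remainder}, the numbers $\varphi(d_s)$ become the positive matrices $(\id\otimes\varphi)(d_s)$, whose sum is at most $(\id\otimes\varphi)(xx^*)\le1$. The rest of the argument, including the constants, is unchanged.
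\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The generalized Cotlar identity}

\begin{proof}[Proof of Theorem C]
We first claim that \eqref{Comp} implies
\begin{equation}\label{eq:long}
\eps_{I(g)\cup\{t\}}=\eps_{I(g)}\qquad\text{if }g\in W_{\Link(t)}\text{ and }\ell(g)>N .
\end{equation}
Indeed, $K=I(g)$ lies in $\Link(t)$, so $|K|\le N<\ell(g)$. Choose a reduced expression of $g$ that begins with the letters of $K$, and let $r\in\Link(t)$ be the next letter. Then $r\notin K$, since the expression is reduced. By \eqref{eq:init}, $r$ is therefore not adjacent to all of $K$, and \eqref{Comp} applies. From \eqref{eq:long} and \eqref{eq:step} we deduce that
\begin{equation}\label{eq:edge}
\eps_{I(gt)}=\eps_{I(g)}\qquad\text{whenever }t\in V\Gamma\text{ and both }g\text{ and }gt\text{ have length greater than }N .
\end{equation}

Now let $x\in\F_w$ and $y\in\F$, and consider a term $(H_\eps-\eps_{I(w)})(x'z)$ in Lemma \ref{lem:leibniz}. By \eqref{eq:long} for $\eps'$, we have $\ell(u)\le N$. By \eqref{eq:mult}, $x'z$ is then a sum of components in spaces $\F_g$ with $g=vt_1\cdots t_k$, where $t_i\in V\Gamma$ and $k\le N$. Suppose that $\ell(g)>2N$. Then $v,vt_1,\dots,g$ all have length greater than $N$, and so do the prefixes of $s_1\cdots s_n$ between $v$ and $w$. Hence $\eps_{I(g)}=\eps_{I(v)}=\eps_{I(w)}$ by \eqref{eq:edge}, and $H_\eps-\eps_{I(w)}$ annihilates this component.

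Thus $P_{>2N}\Delta=0$ on $\F\times\F$. By Theorem B, $\Delta$ is continuous from $L_4\times L_4$ to $L_2$, so the identity extends to all $x,y\in L_4$.
\end{proof}

\subsection{Transforms depending on the first $d$ blocks}
Let $\Gamma$ be finite, and let $\M_\Gamma$ be either the von Neumann algebra of a graph product of finite groups or a right-angled Hecke von Neumann algebra. Let $\mathcal B$ be its canonical orthonormal basis, consisting of the group unitaries or of the Hecke operators $T_w$. Write $\ell(b)$ for the length of the type of $b\in\mathcal B$. Call $h\in\mathcal B$ a \emph{prefix} of $b$ if $b=hb'$ with $b'\in\mathcal B$ and $\ell(b)=\ell(h)+\ell(b')$.

The transform $H_\eps^{\mathcal L,d}$ of \cite[Definition 5.1]{LX} multiplies $b$ by a sign that depends only on the set of its prefixes of length $d$. The transform $H_\eps^{\mathcal R,d}$ is obtained from a map of this kind by taking adjoints. So the following corollary contains \cite[Theorem C]{LX}.

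\begin{cor}
Let $d\ge1$ and $1<p<\infty$. Any linear map that multiplies each $b\in\mathcal B$ by a scalar depending only on the set of its prefixes of length $d$ is bounded on $L_p(\M_\Gamma)$.
\end{cor}

\begin{proof}
For $h=a_1\cdots a_d\in\mathcal B$ of type $s_1\cdots s_d$, put $S_h=a_1L_{s_1}^\perp\cdots a_dL_{s_d}^\perp$. This operator sends $b\in\mathcal B$ to $hb$ if the concatenation of their types is reduced, and to $0$ otherwise. Hence $S_hS_h^*$ is the projection onto the closed span of the basis elements with prefix $h$. It is bounded on $L_p$ by Proposition \ref{prop:independent}. There are finitely many such $h$, and the given map is a polynomial in these projections.
\end{proof}

\end{document}
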